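# On the Approximability of Dynamic Mechanism Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers two items, one after the other, to a buyer whose two valuations are correlated. Papadimitriou, Pierrakos, Psomas and Rubinstein proved that it is strongly NP-hard to find the revenue-optimal deterministic, truthful, ex-post individually rational mechanism. They asked whether a constant approximation is possible. We show that it is not, unless P = NP, and we determine how well the problem can be approximated. With $n$ first-stage types, a factor of $n$ is trivial and a factor of $n^{1-\epsilon}$ is NP-hard. With integer valuations bounded by $H$, the best factor achievable in polynomial time is $\Theta(\log H/\log\log\log H)$. We give an algorithm with this guarantee, and we prove a matching hardness result that holds even for inputs written in unary.

## 1 Introduction

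A seller has one item for sale today and another tomorrow. The buyer knows what today's item is worth to her, and that value determines the distribution of her value tomorrow. The seller wants a deterministic, truthful mechanism that never leaves the buyer with negative total utility. Papadimitriou, Pierrakos, Psomas and Rubinstein [PPPR] showed that maximizing revenue over such mechanisms is strongly NP-hard. But how close to the optimum can the seller get?

The reduction of [PPPR] turns on tiny differences in revenue, and it is consistent with a polynomial-time approximation scheme. There is even reason to expect such a scheme. A mechanism is essentially a price list for discounts on tomorrow's item, all buyers rank these discounts in the same order, and pricing totally ordered items does have a PTAS [CRTT]. What this analogy misses is ex-post individual rationality.

**Example.** Suppose the seller would like to offer the contract "pay 10 for today's item, and you may buy tomorrow's for 20." Add to the prior a type who values today's item at 0, and tomorrow's at 0 or 100 with equal probability. The contract gives her expected utility 30, but it may leave her with $-10$, so she cannot be assigned to it. The seller must either withdraw the contract or offer her something equally attractive with no advance payment. That second offer is then open to every other type. None of this depends on how unlikely the new type is.

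Rare types can therefore impose hard constraints on the menu while contributing almost nothing to the revenue. Both of our reductions use this.

### Our results

Let $n$ be the number of first-stage types, and let $H$ be the largest valuation in either stage. Valuations are nonnegative integers. Posting the best fixed price in each stage, the *non-adaptive* mechanism, approximates the optimal revenue within $n$ and also within $O(\log H)$. The first of these trivial bounds is essentially optimal.

**Theorem 1.** *For every $\epsilon>0$, it is NP-hard to approximate the revenue of the optimal deterministic two-stage mechanism within a factor of $n^{1-\epsilon}$. This holds even when the second-stage support has at most $2n$ points.*

A gap this large requires exponentially large valuations. Is the problem easier when the valuations are small? It is, but only slightly, and we find the exact order.

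**Theorem 2.** *There is a constant $c>0$ such that it is NP-hard to approximate the revenue of the optimal deterministic two-stage mechanism within a factor of $c\log H/\log\log\log H$. This holds even when $H\le n^{O(1)}$ and all numbers in the input are written in unary.*

**Theorem 3.** *There is a polynomial-time algorithm that finds a deterministic, truthful, ex-post individually rational mechanism whose revenue is within a factor of $O(\log H/\log\log\log H)$ of the optimal deterministic revenue.*

Here is an informal account of the triple logarithm. A hard instance has $L\approx\log H/\log K$ levels of buyers, with consecutive levels a factor $K$ apart. A buyer's value today is about a $1/K$ fraction of what she can be made to pay tomorrow. The seller can always escape the hard constraints by using what we call a *safe menu*. Safe menus can collect today's value from many levels, and the instance can hold that number down only to polylogarithmic in $L$. So $K$ must be polylogarithmic in $L$, and then $\log K=\Theta(\log\log\log H)$.

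We also show that the largest ratio between the optimal deterministic and non-adaptive revenues is $\Theta(\log H)$. In particular, the non-adaptive mechanism does not achieve Theorem 3. Table 1 summarizes the results.

| Question | Previously [PPPR] | This paper |
|---|---|---|
| Best factor in terms of $n$ | exact optimization is NP-hard | between $n^{1-\epsilon}$ and $n$ (Theorem 1) |
| Best factor in terms of $H$ | $O(\log H)$; no FPTAS | $\Theta(\log H/\log\log\log H)$ (Theorems 2, 3) |
| Deterministic vs. non-adaptive revenue | $\Omega(\sqrt{\log H})$ and $O(\log H)$ | $\Theta(\log H)$ (Proposition 12) |

*Table 1: Summary of results. Lower bounds on the best factor assume P ≠ NP.*

### 1.1 Related work

**Dynamic mechanisms.** The model is that of [PPPR]. From that paper we also take the description of mechanisms by pairs of prices, the use of Independent Set, and the idea of a special type whose incentive constraints restrict all other prices. Their special type is very likely and acts through the objective. Ours is rare and acts through individual rationality. We know of no earlier APX-hardness result for this problem.

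Menus of option contracts go back to Courty and Li [CL], and Krähmer and Strausz [KS] study them under ex-post participation constraints. The optimal *randomized* mechanism can be found by linear programming [PPPR]. Approximations are known for independent stages [ADH] and under hazard-rate assumptions [LP]. Zhang and Conitzer [ZC] prove constant-factor hardness in general dynamic environments with an unbounded horizon.

**Pricing and menus.** Chawla, Rezvan, Teng and Tzamos [CRTT] give a PTAS for pricing ordered items, by a dynamic program over price scales. The dynamic program in Section 5 is similar in spirit. Encoding independent sets by buyers at geometrically separated scales is a familiar device in hardness proofs for pricing [Bri, CLN]. In contract design, Castiglioni, Marchesi and Gatti [CMG] show that deterministic menus admit no constant approximation, while randomized menus are tractable.

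## 2 The mechanism

Type $t$ occurs with probability $\pi_t$. She has value $v_t$ for the first item and a random value $w$ for the second. As in [PPPR], different types have different values $v_t$, and $w=0$ has positive probability under every type. Write
$$F_t(q)=\Pr[w\ge q\mid t],\qquad U_t(q)=\mathbb E[(w-q)_+\mid t].$$
For $q\le q'$ we have
$$U_t(q)-U_t(q')=\int_q^{q'}F_t\ \ge\ (q'-q)F_t(q').\tag{1}$$

We often specify a distribution by giving $U_t$, with all unassigned probability placed on $0$. Let $r_z(q)=(1-q/z)_+$. A term $h\,r_z$ in $U_t$ is an atom of mass $h/z$ at $z$, and we call $h$ its *height*. It contributes $hq/z$ to $qF_t(q)$ if $q\le z$, and nothing otherwise. Logarithms are to base 2.

### 2.1 Semi-adaptive mechanisms

A mechanism assigns to each type an *option* $(x_t,p_t,q_t)$. Here $x_t\in\{0,1\}$ is the first-stage allocation, $p_t\in\mathbb R$ is the first-stage payment, and $q_t\in[0,H+1]$ is a posted price for the second item. The constraints are, for all types $s,t$,
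$$x_tv_t-p_t+U_t(q_t)\ \ge\ x_sv_t-p_s+U_t(q_s),\tag{IC}$$
$$p_t\le x_tv_t.\tag{IR}$$
The revenue from type $t$ is $\rho_t=p_t+q_tF_t(q_t)$. The seller maximizes $\mathrm{Rev}=\sum_t\pi_t\rho_t$, and we denote the optimum by OPT.

This is the semi-adaptive form of [PPPR, Section 2], and it loses no generality. After a given first report, let $a$ be the least second-stage payment without the item and $b$ the least with it. Moving $\min(a,b)$ to the first stage leaves the posted price $(b-a)_+$. No utility changes, and selling on ties can only raise the revenue. Since $w=0$ is always possible, ex-post individual rationality becomes (IR).

We allow negative payments, but the mechanisms we construct never use them. Our results therefore hold whether or not they are permitted.

Type $t$ *wins* if $x_t=1$, and she *pays* if $p_t>0$. By (IR), a paying type wins. If $s$ and $t$ both win, then (IC) reads
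$$U_t(q_t)-U_t(q_s)\ \ge\ p_t-p_s.\tag{2}$$
Any menu of options gives a mechanism satisfying (IC) when each type is assigned one of her favorite options. Only (IR) then needs checking.

Let $M_1=\max_p p\Pr[v\ge p]$ and $M_2=\max_q q\Pr[w\ge q]$, so that the non-adaptive mechanism earns $M_1+M_2$. The *welfare* of type $t$ is $v_t+U_t(0)$, which is at least $\rho_t$. Let SW be the expected welfare. Summing tail probabilities gives
$$\mathbb E[v]\le(1+\ln H)M_1,\qquad \mathbb E[w]\le(1+\ln H)M_2.$$
Also $\pi_tp_t\le\pi_tv_t\le M_1$ and $\pi_tq_tF_t(q_t)\le M_2$ for every $t$. These facts give the two trivial guarantees mentioned in the introduction.

### 2.2 Two consequences of incentive compatibility

**Lemma 4.** *Any set of non-paying types contributes at most $2M_2$ to the revenue.*

*Proof.* Fix $x\in\{0,1\}$. Among the non-paying types with allocation $x$, let $s$ have the smallest second-stage price. For any such type $t$, (IC), (1) and $p_s\le0$ give $p_t\le-(q_t-q_s)F_t(q_t)$. Hence $\rho_t\le q_sF_t(q_t)\le q_sF_t(q_s)$. Summing gives at most $M_2$ for each $x$. ∎

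Both reductions contain a *floor type*, indexed by $0$, with first-stage value $v_0=0$. We write $G=U_0$, and we let $\Lambda=G(q_0)-p_0$ be her utility.

**Lemma 5.** *In any mechanism for an instance with a floor type:*

1. *$p_t\ge G(q_t)-\Lambda$ for every $t$.*
2. *$U_t(q_0)-U_t(q_t)\le v_t-p_t$ for every $t$. If $q_t\ge q_0$, then $\rho_t\le v_t+q_0F_t(q_t)$.*
3. *If $\mathrm{Rev}\ge0$, then $\Lambda\le G(q_0)+\mathrm{SW}$.*

*Proof.* Part 1 is (IC) for the floor type. By (IR) we have $p_0\le0$, and by (IC) every type $t$ has utility at least $U_t(q_0)-p_0$. This gives the first inequality of part 2, and the second follows from (1). A type's utility plus her expected payment is at most her welfare. So $\mathrm{Rev}\le \mathrm{SW}+p_0$, which gives part 3. ∎

## 3 Deterministic mechanisms are hard to approximate

In this section we give the construction for Theorem 1. We use Zuckerman's theorem [Zuc]: for every $\epsilon>0$, it is NP-hard to approximate the independence number of an $N$-vertex graph within $N^{1-\epsilon}$.

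### 3.1 Outline

Each vertex $j$ becomes a type. She yields one unit of expected revenue when her second-stage price is near a certain value $Q_j$, and very little otherwise. If $i<j$ are adjacent, type $j$ is strongly attracted to the option meant for $i$.

The seller would like to resolve this conflict by changing first-stage prices. She cannot raise the price for $i$, because of (IR). She cannot lower the price for $j$, because of the floor type. She can loosen the floor by giving the floor type a good option, but that destroys the revenue from the lower vertices and is of no use for the higher ones.

### 3.2 Construction

Let $([N],E)$ be a graph with independence number $\alpha$, and let $\kappa=100N$. Set
$$b_i=\kappa^{2i-1},\qquad c_i=\kappa^{2i},\qquad A_i=\kappa^{4N+3-2i},\qquad Q_i=A_i/\kappa .$$
Thus $A_1>Q_1>A_2>Q_2>\cdots$, with ratio $\kappa$ between consecutive terms. The floor type has
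$$G=\sum_{i=1}^N\big(b_i\,r_{A_i}+2c_i\,r_{Q_i}\big).$$
For $j\in[N]$, type $j$ has first-stage value $v_j=2b_j$ and
$$U_j=\sum_{i<j,\ ij\in E}4b_i\,r_{A_i}+\beta_j\,r_{A_j}+c_j\,r_{Q_j},$$
where $\beta_j$ is chosen so that $U_j(Q_j)=G(Q_j)$. The probabilities are $\pi_j=u/c_j$ and $\pi_0=u/c_N$, where $u\le c_1$ is the normalizing constant.

**Lemma 6.** *In this instance, $\alpha u\le\mathrm{OPT}\le(\alpha+7)u$.*

The proof is in Appendix A. The instance has $N+1$ types and $2N+1$ second-stage values, and its numbers have polynomially many bits. Since $\alpha+7\le8\alpha$, Theorem 1 follows.

## 4 Hardness with small valuations

We now turn to Theorem 2. With polynomially bounded valuations there is room for only logarithmically many scales, so we put a whole hard instance at every scale. We start from the following problem. A set $S$ *hits* a family $\mathcal A$ if it meets every member of $\mathcal A$.

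**Lemma 7.** *Given a nonempty family $\mathcal A$ of nonempty subsets of $[m]$ and a list $\mathcal C$ of subsets of $[m]$, where $M:=m+|\mathcal A|\le|\mathcal C|\le 64M^2$, it is NP-hard to distinguish between these cases:*

- *YES: some $S$ hits $\mathcal A$ and is disjoint from at least half of the sets in $\mathcal C$.*
- *NO: every $S$ that hits $\mathcal A$ is disjoint from at most an $O(1/\log M)$ fraction of the sets in $\mathcal C$.*

*Proof.* We use the logarithmic hardness of Set Cover [RS] (see also [Mos, DS]) in its hitting-set form. For some constant $c_0>0$, given $\mathcal A$ and $k\le m$, it is NP-hard to decide whether some set of size at most $k$ hits $\mathcal A$, or every such hitting set has size at least $c_0k\log M$.

Take a prime $P\in[4M,8M]$, and let $h=\lfloor P/(2k)\rfloor$. Let $\mathcal C$ list the $P^2$ sets $\{z\in[m]:(az+b)\bmod P<h\}$, for $0\le a,b<P$. A random member of $\mathcal C$ contains the elements pairwise independently, each with probability $h/P\in[\frac1{4k},\frac1{2k}]$. By the union bound, it misses a set of size at most $k$ with probability at least $1/2$. By Chebyshev's inequality, it misses a set of size at least $c_0k\log M$ with probability at most $4/(c_0\log M)$. ∎

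### 4.1 Outline

There are $L$ levels. Level $k$ has a cluster of second-stage prices, with one price for each element of $[m]$. For each $A\in\mathcal A$ it has a *guard* type, who wants to take the options of higher levels but cannot afford them. The only way to keep her off those options is to offer an element of $A$ at level $k$.

For each $C\in\mathcal C$, every level also has a *customer* type, who supplies the revenue. She abandons her expensive option if an element of $C$ is offered at a lower level. Thus the seller needs a hitting set that avoids many members of $\mathcal C$.

The seller may instead satisfy the guards of the first $\ell$ levels by giving away a low second-stage price. To make this unprofitable, each customer's distribution has a harmonic tail that extends through all higher levels. The seller can then collect only $O(\log L)$ levels' worth of first-stage value from the customers below level $\ell$.

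### 4.2 Construction

Let $L$ exceed a sufficiently large absolute constant. Set
$$K=\lceil\log L\rceil^2,\qquad D=L(m+2)(|\mathcal A|+|\mathcal C|),\qquad u=D/L,$$
$$B_k=DK^k,\qquad W_k=DK^{2L+2-k},\qquad \mu_k=B_k/W_k,\qquad \eta_k=\frac{3^{-k}\mu_1}{m+2}.$$
For $k\in[L]$, the $k$-th *cluster* is $Z_k=\{W_k,W_k+1,\dots,W_k+m+1\}$. Let $Z=\bigcup_kZ_k$. Higher levels have lower second-stage prices. Define
$$G_j(q)=\sum_{k\le j}\frac{\mu_k}{m+2}\sum_{z\in Z_k}(z-q)_+,\qquad G=G_L,\qquad T_j=\sum_{k=j+1}^L\frac{160B_{j-1}}{k-j}\,r_{W_k}.$$

A *perturbation* $\delta$ is specified by its values on $Z$. It is linear between consecutive points of $Z$, and constant below $\min Z$ and above $\max Z$. The types are as follows.

- The **floor type** has $v=0$ and $U=G$.
- The **filler** has $v=1$ and $U=0$.
- For $k\in[L]$ and $A\in\mathcal A$, the **guard** $g=(k,A)$ has $U_g=G+\delta_g$. Here $\delta_g(z)=\eta_k$ if $z=W_k+a$ with $a\in A$, or if $z\le W_{k+1}$. At all other points of $Z$, $\delta_g=0$.
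- For $j\in[L]$ and $C\in\mathcal C$, the **customer** $t=(j,C)$ has $U_t=G_j+T_j+\delta_t$. Here $\delta_t(W_k+a)=\eta_k$ for all $k\le j$ and $a\in C$. At all other points of $Z$, $\delta_t=0$.

The guards and customers of level $k$ receive distinct integer first-stage values in $[8B_{k-1},9B_{k-1}]$. Each customer of level $j$ has probability $u/(|\mathcal C|B_j)$. Each guard, and the floor type, has probability $u/((L|\mathcal A|+1)B_L)$. The filler takes the remaining probability.

Appendix B checks that this is a valid instance. Appendices C and D prove the two parts of the following lemma.

**Lemma 8.**

1. *(Soundness) If every $S$ that hits $\mathcal A$ is disjoint from at most an $\varepsilon$ fraction of $\mathcal C$, then $\mathrm{OPT}\le(2\varepsilon L+O(1))u$.*
2. *(Completeness) If some $S$ hits $\mathcal A$ and is disjoint from at least half of $\mathcal C$, then $\mathrm{OPT}\ge Lu/2$.*

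*Proof of Theorem 2.* Apply the construction to Lemma 7 with $L=\lfloor\log M/\log\log\log M\rfloor$. In the YES case $\mathrm{OPT}\ge Lu/2$, and in the NO case $\mathrm{OPT}=O(u)$.

Since $\log K=O(\log\log\log M)$, we have $K^L=M^{O(1)}$. So $M\le H\le 2DK^{2L+1}=M^{O(1)}$, and $M\le n\le M^{O(1)}$. The gap is therefore $\Omega(L)=\Omega(\log H/\log\log\log H)$.

All probabilities have a common denominator that is a product of a bounded number of factors from the list
$$L,\quad m+2,\quad |\mathcal C|,\quad L|\mathcal A|+1,\quad K^{2L+2},\quad 3^L,\quad \mathrm{lcm}(1,\dots,L).$$
Each factor is $M^{O(1)}$, so the instance has polynomial size in unary. ∎

## 5 A matching algorithm

We now prove Theorem 3. We may assume that $H$ is large, since otherwise the non-adaptive mechanism suffices. Put
$$R=1+\lceil\log H\rceil,\qquad\Gamma=\lfloor\sqrt{\log R}\rfloor .$$
For large $H$ we have $\Gamma\ge16$ and $\Gamma^{4\Gamma+1}\le R$.

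### 5.1 Safe menus

A *safe menu* consists of an option $(0,0,y_*)$ together with options $(1,P_r,y_r)$ for $r=1,\dots,s$, where
$$0=P_0<P_1<\dots<P_s,\qquad H+1=y_0\ge y_1\ge\dots\ge y_s\ge y_* .$$
Each type takes a favorite option, breaking ties toward the higher first-stage payment. Say that type $t$ is *served at $r$* if
$$U_t(y_r)-U_t(y_{r-1})\ge P_r\qquad\text{and}\qquad v_t-P_r\ge U_t(y_*)-U_t(y_r).\tag{3}$$
The *score* of the menu is $\sum_r(P_r-P_{r-1})\Pr[t\text{ is served at }r]$.

**Lemma 9.** *A safe menu satisfies (IR). A type served at $r$ pays at least $P_r$, and the revenue is at least the score.*

*Proof.* A type who takes option $r$ has $v_t-P_r\ge U_t(y_*)-U_t(y_r)\ge0$, which is (IR). A type served at $r$ weakly prefers option $r$ to $(0,0,y_*)$ and to every earlier option, so she pays at least $P_r$. If $r$ is the last index at which she is served, her terms in the score add up to at most $P_r$. ∎

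Let $Y$ contain $0$ and $H+1$. For each type $t$ and each $i=0,\dots,4\Gamma$, add to $Y$ the least $q\ge0$ with $U_t(q)=i\,U_t(0)/(4\Gamma)$. For $z\in[0,H+1]$, let $\hat z$ be the largest element of $Y$ that is at most $z$. This rounding is monotone, and for every type $t$,
$$0\le U_t(\hat z)-U_t(z)\le U_t(0)/(4\Gamma).\tag{4}$$

**The algorithm.** Among safe menus with second-stage prices in $Y$ and first-stage prices in $\{2^{j-2}:0\le j<R\}$, find one with the largest score. Call this score $\Phi$. Output the better of this menu and the non-adaptive mechanism.

For fixed $y_*$, each term of the score depends only on two consecutive options. The best menu is therefore a longest path in an acyclic graph on pairs $(P,y)$, and the algorithm runs in polynomial time. Its revenue ALG is at least $\max(\Phi,M_1+M_2)$.

### 5.2 First-stage revenue

Fix any mechanism, and let $\mathrm{Pay}=\sum_{t:\,p_t>0}\pi_tp_t$.

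**Lemma 10.** $\mathrm{Pay}=O(R/\Gamma)\cdot\mathrm{ALG}$.

*Proof.* For a type with $p_t\ge1$, let $j(t)=\lfloor\log p_t\rfloor\in\{0,\dots,R-1\}$. We discard three kinds of paying types.

- Those with $p_t<1$ contribute at most $\Pr[v\ge1]\le M_1$.
- Those with $U_t(0)>\Gamma p_t$ contribute at most $\mathbb E[w]/\Gamma\le RM_2/\Gamma$.
- Those for which no winner's payment is below $2^{j(t)-1}$ occupy at most two values of $j(t)$. Each value $j$ contributes at most $2^{j+1}\Pr[v\ge2^j]\le2M_1$.

Call the remaining types *good*.

For each integer $j$, let $z_j$ be the least second-stage price of a winner whose payment is below $2^{j+1}$. Set $z_j=H+1$ if there is no such winner. The sequence $z_j$ is non-increasing. For a good type $t$ with $j=j(t)$, (2) gives
$$U_t(z_j)-U_t(z_{j-2})\ \ge\ U_t(q_t)-U_t(z_{j-2})\ \ge\ p_t-2^{j-1}\ \ge\ p_t/2.\tag{5}$$

Call a good type $t$ *flat at scale $d$* if, with $j=j(t)$,
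$$U_t(z_{j+\Gamma d})-U_t(z_{j+d})\le p_t/2.\tag{6}$$
Over the $4\Gamma$ scales $d=\Gamma,\Gamma^2,\dots,\Gamma^{4\Gamma}$, the left-hand sides are nonnegative and telescope to at most $U_t(0)\le\Gamma p_t$. So each good type is flat at no fewer than half of these scales. Fix a scale $d$ at which the flat types account for at least half of the good types' payments. Note that $d\ge2$ and $\Gamma d\le R$.

For an integer $X$, let
$$J_X=\{X-2d,\ X-4d,\ \dots,\ X-2\lfloor\Gamma/2\rfloor d\}\cap\{0,\dots,R-1\}.$$
Consider the safe menu with $y_*=\hat z_X$ and options $(1,2^{j-2},\hat z_{j+d})$ for $j\in J_X$. We claim that a flat type $t$ with $j=j(t)\in J_X$ is served at the option indexed by $j$. The price of that option is at most $p_t/4$, and her rounding error in (4) is also at most $p_t/4$.

- The preceding second-stage price is either $H+1$ or $\hat z_{j'+d}$ with $j'+d\le j-2$. By (4) and (5), the difference in the first condition of (3) is at least $p_t/2-p_t/4\ge2^{j-2}$.
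- We have $X\le j+\Gamma d$. By (4) and (6), $U_t(y_*)-U_t(\hat z_{j+d})\le3p_t/4\le v_t-2^{j-2}$. This is the second condition of (3).

Hence $t$ adds at least $\pi_t2^{j-3}\ge\pi_tp_t/16$ to the score of this menu.

Each $j\in\{0,\dots,R-1\}$ lies in $J_X$ for $\lfloor\Gamma/2\rfloor$ values of $X$. The set $J_X$ is nonempty for at most $R+\Gamma d\le2R$ values of $X$. Summing over $X$ gives
$$2R\,\Phi\ \ge\ \frac{\lfloor\Gamma/2\rfloor}{32}\sum_{t\text{ good}}\pi_tp_t .$$
Together with the bounds on the discarded types, this proves the lemma. ∎

### 5.3 Second-stage revenue

**Lemma 11.** *For every $\lambda\ge4$,*
$$\mathrm{Rev}\le(1+\lambda)\,\mathrm{Pay}+\lambda M_1+O(1+R/\log\lambda)\,M_2 .$$

*Proof.* Lemma 4 covers the non-paying types. For a paying type let $\bar p_t=\max(p_t,1)$, and note that $\bar p_t\le v_t\le H$. Call her *heavy* if $q_tF_t(q_t)>\lambda\bar p_t$. The paying types that are not heavy have total second-stage revenue at most $\lambda(\mathrm{Pay}+M_1)$.

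Divide the heavy types into classes according to $\lfloor\log q_t\rfloor$. Each class has second-stage revenue at most $2M_2$. If $s$ and $t$ are heavy and $q_s\le q_t/2$, then (2) and (1) give
$$p_s-p_t\ \ge\ U_t(q_s)-U_t(q_t)\ \ge\ q_tF_t(q_t)/2\ >\ (\lambda/2)\,\bar p_t .$$
Pick one type from every second nonempty class, in decreasing order of second-stage price. Along this sequence $\bar p$ grows by a factor of at least $\lambda/2$ at each step, and it stays in $[1,H]$. So there are at most $2+2\log H/\log(\lambda/2)$ classes. ∎

*Proof of Theorem 3.* Take $\lambda=\sqrt\Gamma$. Lemmas 10 and 11 give
$$\mathrm{OPT}=O\big(R/\sqrt\Gamma+R/\log\Gamma\big)\cdot\mathrm{ALG}.$$
Since $R=\Theta(\log H)$ and $\log\Gamma=\Theta(\log\log\log H)$, the theorem follows. ∎

## 6 Separations

Safe menus also close the gap between the bounds of [PPPR] on the value of adaptivity.

**Proposition 12.** *The largest ratio between OPT and the non-adaptive revenue, over instances with valuations at most $H$, is $\Theta(\log H)$.*

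*Proof.* The upper bound was noted in Section 2. For the lower bound, take types $j=1,\dots,L$ with
$$v_j=4^j,\qquad \pi_j=u4^{-j},\qquad U_j=v_j\,r_{W_j},\qquad W_j=4^{2L+1-j},$$
where $u$ normalizes the probabilities. The largest valuation is $4^{2L}$, and summing geometric series gives $M_1,M_2\le4u/3$.

Use the safe menu with $y_*=0$, $P_j=v_j/4$ and $y_j=W_{j+1}$. For type $j$ at option $j$, both conditions in (3) read $3v_j/4\ge v_j/4$. By Lemma 9 the revenue is at least $Lu/4$. ∎

## 7 Discussion and Future Work

We have determined the approximability of deterministic two-stage mechanisms up to a constant factor in terms of $H$, and up to a factor of $n^\epsilon$ in terms of $n$. The optimal randomized mechanism is computable exactly [PPPR], so determinism has a large computational cost in this model. We did not try to optimize the constants in Theorems 2 and 3.

Our reductions depend on rare types, and on second-stage distributions that cross one another. Is a constant approximation possible when all types are equally likely? What if higher first-stage values imply stochastically higher second-stage values, the affiliated case raised in [PPPR]? Our hardness results say nothing about either case.

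## References

[ADH] I. Ashlagi, C. Daskalakis, N. Haghpanah. Sequential mechanisms with ex-post participation guarantees. EC 2016.

[Bri] P. Briest. Uniform budgets and the envy-free pricing problem. ICALP 2008.

[CL] P. Courty, H. Li. Sequential screening. *Review of Economic Studies*, 2000.

[CLN] P. Chalermsook, B. Laekhanukit, D. Nanongkai. Independent set, induced matching, and pricing: connections and tight (subexponential time) approximation hardnesses. FOCS 2013.

[CMG] M. Castiglioni, A. Marchesi, N. Gatti. Designing menus of contracts efficiently: the power of randomization. arXiv:2202.10966.

[CRTT] S. Chawla, R. Rezvan, Y. Teng, C. Tzamos. Pricing ordered items. STOC 2022; arXiv:2106.04704.

[DS] I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014; arXiv:1305.1979.

[KS] D. Krähmer, R. Strausz. Optimal sales contracts with withdrawal rights. *Review of Economic Studies*, 2015.

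[LP] S. Liu, C.-A. Psomas. On the competition complexity of dynamic mechanism design. SODA 2018; arXiv:1709.07955.

[Mos] D. Moshkovitz. The projection games conjecture and the NP-hardness of ln n-approximating set-cover. *Theory of Computing* 11, 2015.

[PPPR] C. Papadimitriou, G. Pierrakos, A. Psomas, A. Rubinstein. On the complexity of dynamic mechanism design. arXiv:1407.5373.

[RS] R. Raz, S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.

[ZC] H. Zhang, V. Conitzer. Automated dynamic mechanism design. NeurIPS 2021; arXiv:2105.06008.

[Zuc] D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. *Theory of Computing* 3, 2007.

## Appendix A: Proof of Lemma 6

### A.1 Preliminaries

Since $\kappa\ge100$, summing geometric series gives
$$0.9\,b_j\le G(Q_j)\le1.1\,b_j,\qquad \sum_{i<j}4b_i\le5b_j/\kappa^2,\qquad 0<\beta_j\le2b_j.\tag{7}$$
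So the atoms of type $j$ at the points $A_i$ have total height at most $3b_j$. All of them lie at or above $A_j$. Hence for $q>0$,
$$F_j(q)\le c_j/Q_j+3b_j/A_j\le2c_j/Q_j.\tag{8}$$
For every type the positive atoms have total mass less than 1, so the distributions are valid.

The floor type has $F_0\ge2c_j/Q_j$ on $(0,Q_j]$, and $U_j(Q_j)=G(Q_j)$. By (1) and (8),
$$U_j\le G\quad\text{on }[0,Q_j].\tag{9}$$
Type $j$ has welfare at most $5b_j+c_j\le2c_j$, and the floor type has welfare at most $3c_N$. Thus $\mathrm{SW}\le(2N+3)u\le5Nc_1=b_2/20$.

### A.2 Soundness

Fix a mechanism with nonnegative revenue. Call vertex $j$ *active* if $Q_j/N<q_j\le Q_j$. Since $p_j\le2b_j$, we always have $\rho_j\le5b_j+c_j$. If $j$ is not active, then
$$\rho_j\le5b_j+c_j/N.\tag{10}$$

Let $\ell$ be the number of indices $i\in[N]$ with $Q_i\ge q_0$. An active vertex $j<\ell$ also satisfies (10). Indeed $q_0\le Q_j/\kappa^2\le q_j$, so Lemma 5(2) and (8) give $\rho_j\le2b_j+2c_j/\kappa^2$.

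**Claim 13.** *The active vertices $j\ge\ell+2$ form an independent set.*

*Proof.* For such a vertex $j$, Lemma 5(3) and (7) give
$$\Lambda\le G(Q_{\ell+1})+b_2/20\le b_j/10 .$$
By Lemma 5(1), $p_j\ge G(Q_j)-\Lambda>0$, so $j$ wins.

Suppose that $i<j$ are two such vertices and that they are adjacent. By (9) and Lemma 5(1),
$$U_j(q_j)-p_j\le G(q_j)-p_j\le\Lambda\le b_i/10 .$$
On the other hand, $q_i\le Q_i$ and $p_i\le2b_i$, so
$$U_j(q_i)-p_i\ge4b_i(1-1/\kappa)-2b_i>b_i .$$
This contradicts (2). ∎

At most $\alpha+2$ vertices therefore violate (10), and each exceeds its bound by at most $c_j$. Adding the floor type's contribution,
$$\mathrm{Rev}\le u(5N/\kappa+1)+(\alpha+2)u+3u\le(\alpha+7)u .$$

### A.3 Completeness

Let $S$ be an independent set. Offer the null option $(1,0,H+1)$, and the options $(1,G(Q_i),Q_i)$ for $i\in S$. The floor type is indifferent among them and takes the null option.

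Relative to the null option, type $j$ gains $U_j(Q_i)-G(Q_i)$ from option $i$. There are three cases to note.

- If $i=j$, the gain is zero.
- If $i>j$, it is negative, because $U_j(0)\le2c_j<0.9\,b_i$.
- If $i<j$ and $ij\notin E$, it is negative, because $U_j(Q_i)\le5b_i/\kappa^2$.

So every type $j$ has a favorite option whose price is at most $G(Q_j)\le v_j$, and (IR) holds. Each $j\in S$ can be assigned option $j$, which gives $\rho_j\ge c_j$. All payments are nonnegative, so $\mathrm{Rev}\ge|S|u$. ∎

## Appendix B: Small valuations: Finalizing the construction

Throughout Appendices B–D, $L$ is large enough that $K\ge1000(1+\ln L)$. Since $m+1\le D\le W_k/K$, we have $\max Z_{k+1}<W_k/2$. Summing geometric series gives, for $k\in[L]$,
$$G_k(0)\le1.1B_k,\qquad G(W_k)\le2B_{k-1},\qquad G(q)\ge B_k/2\ \text{ for }q\le W_k/2.\tag{11}$$
For the middle inequality, note that $G(W_k)\le G_{k-1}(0)+\mu_k(m+1)$.

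**The distributions are valid.** Each perturbation is constant between clusters and vanishes from $\max Z$ on. Its slope is at most $\eta_1$ in absolute value. It therefore only moves mass within clusters, and it changes each atom by at most $2\eta_1<\mu_1/(m+2)$. Every affected atom has unperturbed mass at least $\mu_1/(m+2)$, so all masses stay nonnegative.

The atom of $T_j$ at $W_k$ has mass at most $\mu_k$. Thus every type puts mass at most $\mu_k$ on $Z_k$, and $\sum_k\mu_k<1$. Also $T_j\le G-G_j$, so a customer $t$ of level $j$ satisfies
$$U_t\le G+\delta_t,\qquad\text{with equality for }q\ge W_{j+1}+m+1.\tag{12}$$

**Welfare.** A customer of level $j$ has welfare at most
$$9B_{j-1}+1.1B_j+160(1+\ln L)B_{j-1}\le2B_j .$$
So each level of customers contributes at most $2u$ to SW. Each guard, and the floor type, has welfare at most $2B_L$, so together they contribute at most $2u$. The filler contributes at most $1\le u$. Hence $\mathrm{SW}\le3Lu=3B_0$. The types other than the filler have total probability at most $3u/B_1<1$.

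The *depth* of a price $q$ is the largest $y\in[L]$ with $q\le W_y$, or $0$ if there is none.

**Claim 14.** *Let $t$ be a customer of level $j$, and let $q>0$ have depth $y$.*

1. *$qF_t(q)\le2B_{y+1}$.*
2. *If $y>j$, then $F_t(q)\le\dfrac{400B_{j-1}}{(y-j)W_y}$.*

*Moreover, $M_2=O(u)$.*

*Proof.* Only the clusters $Z_k$ with $k\le y+1$ contain values that are at least $q$. Cluster $k$ contributes at most $\mu_k\max Z_k$ to $qF_t(q)$. This gives part 1.

For part 2, let $d=y-j$. Then
$$W_yF_t(q)\le2B_jK^{-d}+160B_{j-1}\sum_{i=1}^d\frac{K^{-(d-i)}}{i}\le\frac{322B_{j-1}}{d},$$
where we used $d/i\le2^{d-i}$.

Finally, consider posting a price $q$ of depth $y$ to all types. By part 2, the customers below level $y$ yield $O(u\log L/K)$. Those of level $y$ yield at most $2u$. By part 1, those above level $y$ yield at most $4u$. All other types yield at most $2u$. ∎

## Appendix C: Small valuations: Soundness

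### C.1 Proof outline

Fix a mechanism with nonnegative revenue. The types that are not customers contribute at most $3u$. The non-paying customers contribute $O(u)$, by Lemma 4 and Claim 14. It remains to bound the revenue from paying customers, and we may assume that there is at least one.

Let $\ell$ be the depth of $q_0$. By (11), $G(q_0)\le2B_\ell$. Lemma 5(3) then gives
$$\Lambda\le2B_\ell+3B_0\le5B_\ell.\tag{13}$$
Define
$$\Delta=\min\{p_t-G(q_t):\ t\text{ wins}\},$$
and let $k$ be the least integer such that $k\ge\ell+2$ and $B_{k-1}\ge\Delta$. In particular $\Lambda\le B_{k-1}$.

Call level $j$ *low* if $j\le\ell-4$, *high* if $j\ge k+1$, and *middle* otherwise. We bound the three ranges in turn.

### C.2 Low levels

**Claim 15.** *The paying customers of low levels contribute $O(u)$.*

*Proof.* For $i\ge2$, let $\mathcal P_i$ be the set of paying customers whose level $j$ satisfies $2^i\le\ell-j<2^{i+1}$. At most $\log L$ of these sets are nonempty. Since $K\ge\log L$, it suffices to show that each contributes $O(u/K)$. Fix $i$, and put $y=\ell-2^{i-2}$. Every level $j$ in the group has $y-j\ge2^{i-1}$.

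*Locating the prices.* Let $t\in\mathcal P_i$ have level $j$. We show that the depth of $q_t$ lies in $[y,\ell+1]$.

Suppose that $q_t\ge W_y$. Consider the $2^{i-2}$ atoms of $T_j$ at $W_y,\dots,W_{\ell-1}$. Each has height at least $160B_{j-1}/2^{i+1}$. Since $q_0\le W_\ell$, each contributes at least half its height to $U_t(q_0)-U_t(q_t)$. This difference is then at least $10B_{j-1}>v_t$, contrary to Lemma 5(2). So $q_t<W_y$.

In the other direction, Lemma 5(1) and (13) give $G(q_t)\le v_t+\Lambda\le6B_\ell$. If $\ell<L$, then (11) forces $q_t>W_{\ell+1}/2$. So the depth is at most $\ell+1$.

*Second-stage revenue.* By Claim 14(2), $q_tF_t(q_t)\le800B_{j-1}/2^i$. The group has at most $2^i$ levels, and level $j$ has probability $u/B_j$. The total is at most $800u/K$.

*First-stage revenue.* Let
$$\varphi=\sum_{h=y}^{\min(\ell+1,L)}r_{W_h},$$
so that $0\le\varphi\le2^i$. At almost every price of depth $h\in[y,\ell+1]$ we have $-\varphi'\ge1/W_h$. By (1) and Claim 14(2), for a customer $t\in\mathcal P_i$ of level $j$ and prices $q\le q'$ with depths in $[y,\ell+1]$,
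$$U_t(q)-U_t(q')\le\frac{800B_{j-1}}{2^i}\big(\varphi(q)-\varphi(q')\big).\tag{14}$$

Let $t_1$ be a member of $\mathcal P_i$ of lowest level. Given $t_{r-1}$, let $t_r$ have lowest level among the members that pay strictly more than $t_{r-1}$. Stop when no such member exists. Write $j_r$, $p^{(r)}$ and $q^{(r)}$ for the level and prices of $t_r$, and set $p^{(0)}=0$.

Every member that pays more than $p^{(r-1)}$ has level at least $j_r$. These members have total probability at most $2u/B_{j_r}$. Therefore
$$\sum_{t\in\mathcal P_i}\pi_tp_t\ \le\ \sum_{r\ge1}\big(p^{(r)}-p^{(r-1)}\big)\frac{2u}{B_{j_r}} .$$
By (IR), the first term is at most $18u/K$. For $r\ge2$, (2) shows that $q^{(r)}<q^{(r-1)}$. Combining (2) with (14), the $r$-th term is at most
$$\frac{1600\,u}{2^iK}\big(\varphi(q^{(r)})-\varphi(q^{(r-1)})\big).$$
These terms telescope to at most $1600u/K$. ∎

### C.3 Middle levels

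**Claim 16.** *The paying customers of middle levels contribute at most $12u$.*

*Proof.* If $k=\ell+2$, there are at most six middle levels. Otherwise $\Delta>B_{k-2}$. A paying customer $t$ of level $j$ then has
$$9B_{j-1}\ge p_t\ge\Delta>B_{k-2},$$
so $j\ge k-1$. In either case paying customers occupy at most six middle levels, and each level has welfare at most $2u$. ∎

### C.4 High levels

We may assume that $k<L$, since otherwise there are no high levels.

**Claim 17.** *Every guard $g$ of level $k$ wins, and $q_g>\max Z_{k+1}$.*

*Proof.* By reporting the type that attains $\Delta$, the guard obtains utility at least $v_g-\Delta\ge7B_{k-1}$. If she did not win, Lemma 5(1) would bound her utility by $\Lambda+\eta_k\le2B_{k-1}$. So she wins.

By Lemma 5(1) and (IR),
$$G(q_g)\le v_g+\Lambda\le10B_{k-1}<B_k/2 .$$
By (11), $q_g>W_k/2>\max Z_{k+1}$. ∎

Call a paying customer $t$ of a high level *deep* if $q_t\le W_{k+1}$, and *shallow* otherwise.

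**Claim 18.** *The shallow customers contribute at most $6u$.*

*Proof.* Let $t$ be shallow, and let $g$ be any guard of level $k$. By (2), (11) and (12),
$$p_t\le p_g+U_t(q_t)\le9B_{k-1}+2B_k+\eta_1\le B_{k+1}.$$
By Claim 14(1), $q_tF_t(q_t)\le2B_{k+1}$. The high levels have total probability at most $2u/B_{k+1}$. ∎

**Claim 19.** *If a deep customer exists, then there is a set $S$ that hits $\mathcal A$ and is disjoint from $C$ for every deep customer $(j,C)$.*

*Proof.* For $A\in\mathcal A$, let $g=(k,A)$. Let $z_A$ be the point of $Z$ nearest to $q_g$, breaking ties downward. By Claim 17, $z_A\ge\max Z_{k+1}$. Note that $z_A$ does not depend on any customer.

Let $t=(j,C)$ be deep. Both $t$ and $g$ win, so two applications of (2) give
$$U_t(q_t)-U_t(q_g)\ \ge\ p_t-p_g\ \ge\ U_g(q_t)-U_g(q_g).\tag{15}$$
Since $q_t\le W_{k+1}$, we have $U_g(q_t)=G(q_t)+\eta_k$. By (12), we also have $U_t(q_t)\le G(q_t)+\eta_{k+1}$. By (12) and Claim 17, $U_t(q_g)=G(q_g)+\delta_t(q_g)$.

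Define $\psi=\delta_t+(\eta_k-\delta_g)$, a sum of two nonnegative functions. Substituting into (15), the terms involving $G$ cancel, and we obtain
$$\psi(q_g)\le\eta_{k+1}=\eta_k/3 .$$

From $\max Z$ on we have $\psi=\eta_k$, so $q_g$ lies between two consecutive points of $Z$. On that interval $\psi$ is linear and nonnegative, and $z_A$ is the nearer endpoint. Hence
$$\psi(z_A)\le2\psi(q_g)<\eta_k .$$
This has two consequences.

- First, $\delta_g(z_A)>0$. Since $z_A>W_{k+1}$, this means that $z_A=W_k+a_A$ for some $a_A\in A$.
- Second, $\delta_t(z_A)<\eta_k$. Since $k\le j$, this means that $a_A\notin C$.

The set $S=\{a_A:A\in\mathcal A\}$ has the required properties. ∎

### C.5 Putting it all together

By Claim 19 and the hypothesis of Lemma 8(1), at most an $\varepsilon$ fraction of the customers of each level are deep. Their welfare, and hence their revenue, totals at most $2\varepsilon Lu$. All other types contribute $O(u)$, by Section C.1 and Claims 15, 16 and 18. This proves Lemma 8(1). ∎

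## Appendix D: Small valuations: Completeness

Let $S$ hit $\mathcal A$ and be disjoint from at least half of $\mathcal C$. Offer the null option $(1,0,H+1)$, together with $(1,G(z),z)$ for every
$$z\in\{W_k:k\in[L]\}\cup\{W_k+a:k\in[L],\ a\in S\}.$$
Relative to the null option, type $t$ gains $U_t(z)-G(z)$ from option $z$. By (11), every option of level at most $k$ costs at most $2B_{k-1}$, so the guards and customers of level $k$ can afford it. We assign favorite options as follows.

- The floor type and the filler gain nothing from any option. They take the null option.
- A guard $(k,A)$ gains $\delta_g(z)\le\eta_k$. She attains $\eta_k$ at $z=W_k+a$ with $a\in S\cap A$, and she takes that option.
- By (12), a customer $(j,C)$ gains $\delta_t(z)\ge0$ from options of level at most $j$, and at most $0$ from the others. So she has a favorite of level at most $j$, and she takes it. If $C\cap S=\emptyset$, none of her gains is positive, and we assign her $z=W_j$.

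Thus (IC) and (IR) hold, and all payments are nonnegative. A customer $(j,C)$ with $C\cap S=\emptyset$ yields at least $W_jF_t(W_j)\ge W_j\mu_j=B_j$. Each level therefore contributes at least $u/2$, and $\mathrm{Rev}\ge Lu/2$. This proves Lemma 8(2). ∎
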